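\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Resistivity anisotropy and inplane magnetoresistance of a two-dimensional gas at arbitrary screening}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We treat the full Boltzmann equation of a two-dimensional (2D) gas with an elliptic Fermi surface and screened charged impurities. At any density, spin polarization and temperature, the ratio of the principal resistivities is proved to lie between $\sqrt\mu$ and $\mu$, where $\mu$ is the mass ratio. It equals $\mu^{1-\alpha/2}$ up to an explicit error of third order in $\ln\mu$, where $\alpha$ is the density exponent of the mobility of the isotropic gas. The unscreened problem is solved in closed form for every $\mu$. Its resistivity ratio exceeds the previously reported $\sqrt\mu$ by a factor that tends to $4/3$. These results separate the orbital and spin contributions to the inplane magnetoresistance at any density, with a proved error bound.
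\end{abstract}

\maketitle

An elliptic Fermi surface is found in Si(110) inversion layers, AlAs quantum wells, phosphorene and other 2D conductors~\cite{afs,rudenko}. In such systems even an isotropic potential scatters anisotropically, and the Boltzmann equation has to be solved as an integral equation~\cite{herring,tokura,vyborny}. For charged impurities this has been done numerically~\cite{khrapaigold,liu,ahn}. Ahn and Das Sarma~\cite{ahn} found that the resistivity ratio falls below the mass ratio $\mu$ as the density grows. From zero temperature numerics and a dimensional estimate they concluded that it saturates at $\sqrt\mu$, and so always lies between these two values.

A parallel magnetic field makes the Fermi surface of a quasi 2D layer anisotropic through the orbital effect~\cite{sarma}. It also polarizes the spins and thereby weakens the screening~\cite{dolgold,babbar}. The two effects have been combined numerically~\cite{sarma2005}, and Khrapai~\cite{khrapai} showed how to separate them when the Fermi wave number $k_F$ is much smaller than the Thomas-Fermi wave number $\kappa$. In that limit the relaxation time is isotropic. The ratio of the resistivities across and along the field then gives $\mu$, and their geometric mean gives the spin effect. Neither rule holds at finite $k_F/\kappa$.

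In this letter we keep the model of Ref.~\cite{khrapai} and remove the restriction on the density. We (i) prove the inequality suggested in Ref.~\cite{ahn}, for any polarization and temperature, Eq.~(\ref{window}); (ii) bound each resistivity from both sides using only properties of the isotropic gas, Eq.~(\ref{bounds}); (iii) relate the resistivity ratio to the mobility exponent, Eq.~(\ref{exponent}); and (iv) solve the unscreened problem exactly, Eq.~(\ref{coulomb}), which corrects the high density limit of Ref.~\cite{ahn}. This leads to our main result, the separation formula~(\ref{separation}), valid at every density.

Consider a gas with masses $m_x\ge m_y$, density $n$, spin polarization $\xi$ and temperature $T$. We write
\[
m=\sqrt{m_xm_y},\quad \mu=\frac{m_x}{m_y},\quad \ell=\ln\mu,\quad a=\frac1b=\mu^{1/4},\quad \lambda=\frac{a-b}{a+b}=\tanh\frac\ell4 .
\]
The area preserving substitution $\mathbf k=p\,(a\cos\theta,\,b\sin\theta)$ turns the kinetic energy into $E=\hbar^2p^2/2m$. Hence the static polarizability is $D\phi(\tilde q)$, where $\tilde q^2=b^2q_x^2+a^2q_y^2$~\cite{khrapai}. Here $D=g_vm/\pi\hbar^2$, $g_v$ counts valleys with a common mass tensor, and $\phi>0$ is the normalized polarizability of the isotropic gas with mass $m$ and the same $n,\xi,T$. At $T=0$~\cite{stern,dolgold}
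\begin{equation}
\phi(\tilde q)=1-\frac12\sum_{\pm}{\rm Re}\sqrt{1-4k_\pm^2/\tilde q^2},\qquad k_\pm^2=k_F^2(1\pm\xi),\qquad k_F^2=\frac{2\pi n}{g_v}.
\label{phi}
\end{equation}
In the random phase approximation (RPA), an impurity in the plane of the gas has the potential
\begin{equation}
U(\mathbf q)=\frac{\kappa}{D\,[\,q+\kappa\phi(\tilde q)\,]},\qquad \kappa=\frac{2\pi e^2D}{\epsilon},
\label{U}
\end{equation}
where $\epsilon$ is the background dielectric constant.

The scattering conserves energy, spin and valley. Each value of the energy and spin therefore defines an independent channel. In a channel the Born rate is $W=n_{\rm imp}mU^2/\hbar^3$, and the linearized Boltzmann equation for a field along $x$ reads
\begin{equation}
\int_0^{2\pi}\frac{d\theta'}{2\pi}\,W(\theta,\theta')\,[f(\theta)-f(\theta')]=\cos\theta .
\label{boltz}
\end{equation}
Angular brackets will denote averages over all angles. We define $\tau_x=2\langle f\cos\theta\rangle$, and $\tau_y$ likewise with $\sin\theta$ in place of $\cos\theta$. No relaxation time approximation is involved. The conductivities are
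\begin{equation}
\sigma_{xx}=\frac{e^2}{m_x}\int\tau_x\,dn,\qquad \sigma_{yy}=\frac{e^2}{m_y}\int\tau_y\,dn .
\label{sigma}
\end{equation}
The positive measure $dn=g_v(mE/2\pi\hbar^2)(-\partial f_0/\partial E)\,dE$, where $f_0$ is the Fermi function, includes a sum over spins and has total weight $n$.

Put $\theta=\psi+\chi$ and $\theta'=\psi-\chi$. An average over $\theta,\theta'$ equals the average over $\psi,\chi\in[0,2\pi)$. The momentum transfer factorizes:
\begin{equation}
q=\tilde q\,g(\psi),\qquad \tilde q=2p\,|\sin\chi|,\qquad
g^2=a^2\sin^2\psi+b^2\cos^2\psi=\frac{1-2\lambda\cos2\psi+\lambda^2}{1-\lambda^2}.
\label{g}
\end{equation}
By reflection and inversion symmetry, $f=\sum_{j\ge0}c_j\cos h_j\theta$ with $h_j=2j+1$. For a field along $y$ the cosines become sines. The variational principle~\cite{ziman} for the positive symmetric operator in~(\ref{boltz}) gives
\begin{equation}
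\tau_{x,y}=\max_c\big(2c_0-\Gamma_{x,y}[c]\big)=\Big(\min_{c_0=1}\Gamma_{x,y}[c]\Big)^{-1},
\label{var}
\end{equation}
where
\begin{equation}
\Gamma_x=4\langle WX^2\rangle,\qquad X=\sum_jc_j\sin h_j\psi\,\sin h_j\chi ,
\label{Gamma}
\end{equation}
and $\Gamma_y$ has $\cos h_j\psi$ in place of $\sin h_j\psi$. The shift $\psi\to\psi+\pi/2$, together with $c_j\to(-1)^jc_j$, shows that $\tau_y(\lambda)=\tau_x(-\lambda)$.

Let the subscript $0$ refer to the isotropic gas with the same $m,n,\xi,T$, that is, to $g=1$. Its rate $W_0$ depends on $\chi$ only, with $1/\tau_0=2\langle W_0\sin^2\chi\rangle$ and $1/\rho_0=(e^2/m)\int\tau_0\,dn$. Then
\begin{equation}
\rho_{xx}=\frac{\rho_0\sqrt\mu}{t(\lambda)},\qquad
\rho_{yy}=\frac{\rho_0}{\sqrt\mu\;t(-\lambda)},\qquad
t(\lambda)=\frac{\int\tau_x(\lambda)\,dn}{\int\tau_0\,dn}.
\label{rho}
\end{equation}
We need one more property of the isotropic gas. Define
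\begin{equation}
\beta(\chi)=\frac{\tilde q}{\tilde q+\kappa\phi(\tilde q)},\qquad
\alpha_c=2\tau_0\langle W_0\,\beta\sin^2\chi\rangle,\qquad
\alpha=\frac{\int\alpha_c\tau_0\,dn}{\int\tau_0\,dn},
\label{alpha}
\end{equation}
all of which lie between 0 and 1. For the potential~(\ref{U}), $\alpha_c=\langle\beta^3\rangle/\langle\beta^2\rangle$ and $m/\tau_0\propto n_{\rm imp}\kappa^2\langle\beta^2\rangle/p^2$, with a coefficient independent of $m$. At fixed $\xi$ and $T/T_F$ ($T_F$ is the Fermi temperature), $n\rho_0/n_{\rm imp}$ thus depends only on $\kappa/k_F$. Using $\partial\beta/\partial\ln\kappa=-\beta(1-\beta)$ we get
\begin{equation}
\alpha=\frac12\frac{\partial\ln\rho_0}{\partial\ln\kappa}=-\frac{\partial\ln(n\rho_0)}{\partial\ln n}.
\label{mobility}
\end{equation}
So $\alpha$ is the familiar density exponent of the mobility~\cite{scaling}. It tends to 0 for strong screening and to 1 for weak screening.

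Our analysis rests on the following representation of the screened Coulomb rate. Differentiating the integral $\int_0^\infty u^2du/[(u^2+s^2)(u^2+g^2)]=\pi/[2(s+g)]$ with respect to $s$ gives
\[
\frac1{(g+s)^2}=\frac{4s}\pi\int_0^\infty\frac{u^2\,du}{(u^2+s^2)^2\,(u^2+g^2)} .
\]
Take $s=\kappa\phi/\tilde q$, which depends on $\chi$ but not on $\psi$, and change to the variable $z=1/(1+u^2)$. Then
\begin{equation}
W=W_0(\chi)\,w,\qquad w=\int_0^1\frac{dP_\chi(z)}{1-z+zg^2},\qquad \int_0^1z\,dP_\chi=\beta .
\label{rep}
\end{equation}
Here $P_\chi$ is a probability measure, because $w=1$ at $g=1$. Its mean follows from $\partial w/\partial g^2=-\beta$ at $g=1$.

We call a rate admissible if it has the form~(\ref{rep}) with some positive $W_0$ and some $P_\chi$, both even and $\pi$-periodic in $\chi$. In that case $\beta$ is defined as the mean of $z$. This class is closed under addition and includes short range scatterers ($z=0$) and bare Coulomb scatterers ($z=1$). Eqs.~(\ref{window})--(\ref{truncation}) below hold for all admissible rates. Since $b^2\le w\le a^2$, both forms $\Gamma_{x,y}$ are comparable to the diagonal form $\Gamma_0=2\sum_jc_j^2\langle W_0\sin^2h_j\chi\rangle$. The extrema in~(\ref{var}) are therefore attained in the Hilbert space with squared norm $\Gamma_0$, and finite sequences are dense in it.

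We first compare the two directions. Let $A_+^2=1-z+za^2$, $A_-^2=1-z+zb^2$ and $\Lambda=(A_+-A_-)/(A_++A_-)$, so that $0\le\Lambda\le\lambda$. The integrand in~(\ref{rep}) is a Poisson kernel:
\[
\frac1{1-z+zg^2}=\frac1{A_+A_-}\sum_{k=-\infty}^{\infty}\Lambda^{|k|}e^{2ik\psi}.
\]
Averaging~(\ref{Gamma}) over $\psi$ and writing $u_j=c_j\sin h_j\chi$, we obtain
\begin{equation}
\Gamma_{x,y}=2\Big\langle W_0\int\frac{dP_\chi}{A_+A_-}\sum_{j,k\ge0}u_ju_k\big(\Lambda^{|j-k|}\mp\Lambda^{j+k+1}\big)\Big\rangle ,
\label{matrix}
\end{equation}
with the upper sign for $x$. Now set $S_i=\sum_{j\ge i}\Lambda^{j-i}u_j$. Summing a geometric series for the coefficient of $u_ju_k$ shows that the double sum in~(\ref{matrix}) equals
\[
(1\mp\Lambda)\,S_0^2+(1-\Lambda^2)\sum_{i\ge1}S_i^2 .
\]
All terms are nonnegative, and only the first depends on the direction. Since $(1+\Lambda)/(1-\Lambda)\le a/b=\sqrt\mu$, we have $\Gamma_x[c]\le\Gamma_y[c]\le\sqrt\mu\,\Gamma_x[c]$ for every $c$. By~(\ref{var}), $\tau_y\le\tau_x\le\sqrt\mu\,\tau_y$ in each channel. Integration over the channels yields
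\begin{equation}
\sqrt\mu\;\le\;\frac{\rho_{xx}}{\rho_{yy}}\;\le\;\mu
\label{window}
\end{equation}
for all $n$, $\xi$, $T$ and $\mu$.

Next we bound each resistivity separately. Inserting $c=(1,0,0,\dots)$ in~(\ref{var}) gives a lower bound on $\tau_x$. For an upper bound, note that $4\langle W_0X\sin\psi\sin\chi\rangle=1/\tau_0$ for every $c$ with $c_0=1$, and apply the Cauchy--Schwarz inequality to this average. The two results are
\begin{equation}
\frac1{4\langle W_0\,w\sin^2\psi\sin^2\chi\rangle}\;\le\;\tau_x\;\le\;4\tau_0^2\,\langle W_0\,w^{-1}\sin^2\psi\sin^2\chi\rangle .
\label{twosided}
\end{equation}
The integrand in~(\ref{rep}) is convex in $z$, so
\[
w\le1-\beta+\beta g^{-2},\qquad w^{-1}\le1-\beta+\beta g^2 .
\]
Also $\langle2g^{-2}\sin^2\psi\rangle=1-\lambda$ and $\langle2g^2\sin^2\psi\rangle=(1+\lambda+\lambda^2)/(1-\lambda^2)$. Substitution in~(\ref{twosided}) gives
\begin{equation}
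\frac1{1-\alpha\lambda}\;\le\;t(\lambda)\;\le\;1+\alpha\,\frac{\lambda+2\lambda^2}{1-\lambda^2},\qquad -1<\lambda<1,
\label{bounds}
\end{equation}
at first for one channel, with $\alpha_c$ in place of $\alpha$. The right side is linear in $\alpha_c$ and the left side is convex, so~(\ref{bounds}) survives the average over channels. For given $\alpha$ and $\lambda$, neither bound can be improved within the admissible class~\cite{optimal}.

Multiply the lower bounds for $\pm\lambda$, and estimate the geometric mean of the upper bounds by their arithmetic mean. This gives
\begin{equation}
1\;\le\;\frac{\rho_0}{\sqrt{\rho_{xx}\rho_{yy}}}\;\le\;1+2\alpha\sinh^2\frac\ell4\;\le\;\cosh\frac\ell2\;\le\;e^{\ell^2/8}.
\label{mean}
\end{equation}
Thus the geometric mean equals $\rho_0$ up to second order in $\ell$, at any density.

The ratio of the resistivities can be found more precisely. We continue $\tau_x$ to complex $\lambda$ at fixed $W_0$ and $P_\chi$, borrowing an idea from the theory of bounds for composites~\cite{composites}. For $|\lambda|<1$ both $a^2=(1+\lambda)/(1-\lambda)$ and $b^2=1/a^2$ have positive real parts. So, therefore, do $g^2$ and $w$. On compact subsets of the disk, $w$ is bounded and ${\rm Re}\,w$ is bounded away from zero. The operator of the form $\Gamma_x$ is then bounded and analytic, with a strictly positive Hermitian part, and so it is invertible.

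Consequently the equations $\sum_k(\Gamma_x)_{jk}c_k=\delta_{j0}$ have an analytic solution $c(\lambda)$, with $\tau_x=c_0$. Multiplying them by $\bar c_j$ and summing gives ${\rm Re}\,\tau_x=4\langle W_0|X|^2\,{\rm Re}\,w\rangle>0$. The same reasoning applies to the approximation $\tau_x^{(N)}$ that keeps only $c_0,\dots,c_{N-1}$ in~(\ref{var}). Hence $\ln\tau_x$, $\ln\tau_x^{(N)}$ and $\ln t$ are analytic in the unit disk, with imaginary parts smaller than $\pi/2$ in modulus.

Suppose that $F(\lambda)$ is analytic in the disk and real for real $\lambda$, with $|{\rm Im}\,F|<C\pi$ and $F=O(\lambda^k)$. Then $\tanh(F/4C)$ has modulus less than one and a zero of order at least $k$. The Schwarz lemma gives, for real $\lambda$,
\begin{equation}
|F(\lambda)|\le4C\,{\rm artanh}\,|\lambda|^k .
\label{schwarz}
\end{equation}
We apply this to
\[
F=\ln t(\lambda)-\ln t(-\lambda)-\alpha\ln\frac{1+\lambda}{1-\lambda},
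\]
for which $C=1+\alpha/2$. This function is odd, and $t'(0)=\alpha$ by~(\ref{bounds}), so $k=3$. Comparing derivatives shows that ${\rm artanh}(\lambda^3)\le({\rm artanh}\,\lambda)^3=\ell^3/64$. With~(\ref{rho}) we arrive at
\begin{equation}
\left|\,\ln\frac{\rho_{xx}}{\rho_{yy}}-\Big(1-\frac\alpha2\Big)\ell\,\right|\;\le\;\frac{2+\alpha}{32}\,\ell^3 .
\label{exponent}
\end{equation}

The same lemma controls the expansion in harmonics at large anisotropy. By~(\ref{g}), the coefficient of $\lambda^i$ in $w$ is a polynomial of degree at most $i$ in $\cos2\psi$. It therefore couples $c_j$ and $c_k$ only if $|j-k|\le i$. By induction, the coefficient of $\lambda^i$ in $c(\lambda)$ has no components with $j>i$. The Taylor polynomial $c^*$ of $c(\lambda)$ of degree $N-1$ is thus an allowed trial vector for $\tau_x^{(N)}$, and
\[
0\le\tau_x-\tau_x^{(N)}\le\Gamma_x[c-c^*]=O(\lambda^{2N})
\]
for real $\lambda$. Taking $F=\ln\tau_x-\ln\tau_x^{(N)}$ and $C=1$ in~(\ref{schwarz}), and summing over channels, we find for either direction
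\begin{equation}
1\le\frac{\sigma}{\sigma^{(N)}}\le\left(\frac{1+\lambda^{2N}}{1-\lambda^{2N}}\right)^2 .
\label{truncation}
\end{equation}
For $\mu=5$, four harmonics give the conductivity to $0.2\%$, whatever the density, polarization and temperature.

Without screening, two harmonics give the exact answer. In this case $W_0\sin^2\chi=1/2\tau_0$ is constant and $z=1$, so that $A_+A_-=1$ and $\Lambda=\lambda$. From $\sin h_j\chi/\sin\chi=\sum_{|i|\le j}e^{2ii'\chi}\big|_{i'=\sqrt{-1}}$, the Dirichlet kernel, we have $\langle\sin h_j\chi\,\sin h_k\chi/\sin^2\chi\rangle=\min(h_j,h_k)$. Eq.~(\ref{matrix}) becomes
\[
\tau_0\Gamma_x=\sum_{j,k}M_{jk}c_jc_k,\qquad M_{jk}=\min(h_j,h_k)\big(\lambda^{|j-k|}-\lambda^{j+k+1}\big).
\]
For all $j\ge1$ the first two columns are proportional:
\[
M_{j0}=\lambda^j(1-\lambda),\qquad M_{j1}=3\lambda^{j-1}(1-\lambda^3).
\]
The infinitely many conditions for a minimum at $c_0=1$, namely $\sum_kM_{jk}c_k=0$ for $j\ge1$, are therefore all met by
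\[
f\propto\cos\theta-\frac{\lambda}{3(1+\lambda+\lambda^2)}\cos3\theta .
\]
The minimum of $\tau_0\Gamma_x$ is $M_{00}+c_1M_{01}$, the same in every channel. With $r=\sqrt\mu$ we obtain, for any $\xi$ and $T$,
\begin{equation}
t(\lambda)=\frac{3(1+\lambda+\lambda^2)}{(1-\lambda)(3+3\lambda+2\lambda^2)},\qquad
\frac{\rho_{xx}}{\rho_{yy}}=r\left[1+\frac{(r-1)^3(r+1)}{(3r^2+1)(r^2+r+4)}\right].
\label{coulomb}
\end{equation}
This is also the limit of the screened problem as $\kappa/k_F\to0$. Indeed, each matrix element of $\tau_0\Gamma_{x,y}$ converges to its unscreened value, and~(\ref{truncation}) is uniform in $\kappa$.

Let us compare these results with earlier work. At $T=0$ we have $\phi\ge1/2$ for all $\tilde q\le2k_+$, so $\alpha\le4k_+/\kappa$. At low density~(\ref{bounds}) thus gives $t\to1$. This is the result of Ref.~\cite{khrapai}, now with a bound on the correction. Eq.~(\ref{window}) proves the inequality suggested in Ref.~\cite{ahn}, but the high density limit is not $\sqrt\mu$. The bracket in~(\ref{coulomb}) is $1.003$ for $\mu=2$ and $1.079$ for $\mu=10$. It stays below $4/3$ and tends to this value as $\mu\to\infty$.

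Hence, for the RPA potential itself, the upper limit in~(\ref{window}) is sharp and the lower one is sharp to within a factor $4/3$. We have not proved that~(\ref{coulomb}) is the exact infimum over densities. The term linear in $\lambda$ in~(\ref{bounds}) is a lowest order correction of the kind obtained by Tokura~\cite{tokura}. To our knowledge, its expression through the mobility exponent, the bounds and the solution~(\ref{coulomb}) are new.

We can now separate the two contributions to the inplane magnetoresistance at $T=0$. Let the gas be isotropic in zero field, with mass $m^0$ and screening wave number $\kappa^0$. A field along $y$ leaves $m_y=m^0$ and raises $m_x$ to $\mu m^0$~\cite{sarma}. Thus $\rho_\perp=\rho_{xx}$, $\rho_\parallel=\rho_{yy}$ and $\kappa=\kappa^0e^{\ell/2}$. The pure spin effect is
\[
\rho_{\rm spin}(\xi)=\rho_0(\kappa^0,\xi),
\]
the resistivity of the undeformed gas at the same polarization, as calculated by Dolgopolov and Gold~\cite{dolgold}. It differs from $\rho_0(\kappa,\xi)$ because the orbital effect changes the screening.

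To control this difference, let a prime denote $\partial/\partial\ln\kappa$. The weight with which $\beta$ is averaged in $\alpha_c$ may be taken as $\kappa^2\beta^2$, whose logarithmic derivative is $2\beta$. Together with $\beta'=-\beta(1-\beta)$ this gives
\[
\alpha_c'=-\alpha_c(1-\alpha_c)+3V_c ,
\]
where the variance $V_c$ of $\beta$ obeys $0\le V_c\le\alpha_c(1-\alpha_c)$. The channel weight $\tau_0/m$ has logarithmic derivative $-2\alpha_c$. So $\alpha'$ is the mean of $\alpha_c'$ minus $2V$, where $V\le\alpha(1-\alpha)$ is the variance of $\alpha_c$ over the channels. The mean of $\alpha_c(1-\alpha_c)$ is $\alpha(1-\alpha)-V$. Therefore
\[
-\alpha(1-\alpha)-V\le\alpha'\le2\alpha(1-\alpha)-4V,
\]
and $|\alpha'|\le1/2$.

By~(\ref{mobility}) and Taylor's theorem, $|\ln(\rho_0/\rho_{\rm spin})-\alpha\ell|\le\ell^2/8$, with $\alpha$ taken at the actual $\kappa$ and $\xi$. Adding~(\ref{mean}) we find
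\begin{equation}
\left|\,\ln\frac{\sqrt{\rho_\perp\rho_\parallel}}{\rho_{\rm spin}}-\alpha\ell\,\right|\le\frac{\ell^2}4 .
\label{bias}
\end{equation}
Finally, we eliminate $\alpha\ell$ with the help of~(\ref{exponent}) multiplied by $2\alpha/(2-\alpha)\le2$:
\begin{equation}
\rho_{\rm spin}(\xi)=\rho_\perp^{\,(2-5\alpha)/(4-2\alpha)}\;\rho_\parallel^{\,(2+3\alpha)/(4-2\alpha)}\;e^{\delta},\qquad
|\delta|\le\frac{\ell^2}4+\frac{3\ell^3}{16}.
\label{separation}
\end{equation}
The orbital mass ratio is $\mu\simeq(\rho_\perp/\rho_\parallel)^{2/(2-\alpha)}$, with the error given by~(\ref{exponent}). Even without knowing $\alpha$, Eq.~(\ref{window}) places $\mu$ between $\rho_\perp/\rho_\parallel$ and its square. The exponent $\alpha(\kappa/k_F,\xi)$ requires only the one-dimensional integrals in~(\ref{alpha}). At $\alpha=0$ we recover both rules of Ref.~\cite{khrapai}. At $\alpha=1$ the combination that isolates the spin effect is $\rho_\parallel^{5/2}/\rho_\perp^{3/2}$.

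As an example take $\kappa=2k_F$ and $\xi=0$. Then $\beta=|\sin\chi|/(1+|\sin\chi|)$ and
\[
\alpha=\frac{\pi/2-22/15}{\pi/2-4/3}\approx0.44 .
\]
For $\mu=1.3$, the size of the mass growth quoted in Ref.~\cite{khrapai}, the plain geometric mean overestimates $\rho_{\rm spin}$ by about $12\%$. The plain ratio returns $1.23$ instead of $1.3$. By contrast, Eq.~(\ref{separation}) is accurate to $2.1\%$ and Eq.~(\ref{exponent}) to $0.2\%$ for this $\mu$, at every density and polarization.

Eqs.~(\ref{exponent}) and~(\ref{bias}) also give the orbital magnetoresistance at fixed polarization:
\begin{equation}
\ln\frac{\rho_\parallel}{\rho_{\rm spin}}=\frac{5\alpha-2}4\,\ell+O(\ell^2),\qquad
\ln\frac{\rho_\perp}{\rho_{\rm spin}}=\frac{2+3\alpha}4\,\ell+O(\ell^2).
\label{orbital}
\end{equation}
Across the field it is always positive. Along the field it is negative, as predicted in Ref.~\cite{khrapai}, only for $\alpha<2/5$, and it is positive for $\alpha>2/5$. For $\xi=0$ a reversal occurs between $\kappa=2k_F$, where $\alpha\approx0.44$, and $\kappa=3k_F$, where $\beta\le2/5$ and hence $\alpha<2/5$.

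A comment is due on the range of these results. The error bounds refer to the model, which uses the RPA, the Born approximation, elastic scattering and one subband with an elliptic Fermi surface. As in Ref.~\cite{khrapai}, form factors are set to unity, so the layer must be thin compared with $1/k_F$. Impurities behind a spacer need not satisfy~(\ref{rep}), and Eq.~(\ref{window}) can then fail, as the numerical results of Ref.~\cite{liu} show.

The first order law is more general, because~(\ref{twosided}) holds for any positive rate. If $W$ is a smooth positive function of $q$ and $\tilde q$, put $\beta=-\partial\ln W/\partial\ln q^2$ at $q=\tilde q$. Then $w=1+2\beta\lambda\cos2\psi+O(\lambda^2)$, and the two sides of~(\ref{twosided}) agree to first order. At $T=0$ this gives $\ln(\rho_{xx}/\rho_{yy})=(1-\alpha/2)\ell+O(\ell^2)$ for such rates as well, with $\alpha$ defined by the averages in~(\ref{alpha}).

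In conclusion, the resistivity anisotropy of a 2D gas with screened charged impurities always lies between the mass ratio and its square root. Its position in this interval is set, up to a bounded third order correction, by the density exponent of the mobility. In the absence of screening the problem is exactly solvable. A weighted geometric mean of the two inplane resistivities removes the orbital effect and isolates the spin effect at any density.

\begin{thebibliography}{99}
\bibitem{optimal} For the lower bound take $W_0={\rm const}$ and $w=1-\alpha+\alpha/g^2$. The average over $\chi$ makes $\Gamma_x$ diagonal, so $t=1/(1-\alpha\lambda)$ exactly. At $\alpha=1$ this rate also attains the lower limit in~(\ref{window}). For the upper bound take $w=1/(1-\alpha+\alpha g^2)$ and let $W_0$ concentrate at $|\sin\chi|=1$. In this limit $X\propto w^{-1}\sin\psi\sin\chi$ is a trial function with two harmonics, and it turns the Cauchy--Schwarz inequality into an equality.
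\end{thebibliography}

\end{document}
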